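# Homotopy classes of maps of diagrams without Postnikov towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filakovský and Vokřínek proved that, in the stable range, the homotopy classes of maps between finite diagrams of simplicial sets can be computed, in polynomial time when the dimension is fixed. We give a short proof. We replace the target by an explicit diagram of Kan complexes whose simplices are truncated noncommutative polynomials. The maps into this diagram form a coset in a nilpotent group, and so does each homotopy class. A bounded number of integer linear systems then gives the answer.

## 1. Introduction

Let $\mathcal I$ be a finite category. A *diagram* is a functor $\mathcal I^{\mathrm{op}}\to\mathsf{sSet}$. It is *finite* if its values have finitely many nondegenerate simplices. A pair $(X,A)$ is *cellular* if $X$ is built from $A$ by pushouts along maps
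$$\partial\Delta^q\times\mathcal I(-,i)\to\Delta^q\times\mathcal I(-,i).$$
Each such pushout attaches a *$q$-cell at $i$*.

Given $f\colon A\to Y$, let $[X,Y]^A$ be the set of morphisms in the homotopy category of diagrams under $A$. If every $Y(i)$ is a Kan complex, this is the set of extensions of $f$ to $X$, modulo simplicial homotopy relative to $A$. In general one first replaces $Y$ by $\operatorname{Sing}|Y|$.

The category is encoded by its composition table, simplicial sets by their nondegenerate simplices and the faces of these, and maps by their values on nondegenerate simplices. Connectivity assumptions are promises about the input.

**Theorem.** *There is an algorithm with the following properties. Its input is a finite category $\mathcal I$, a cellular pair $(X,A)$ of finite diagrams, and a map $f\colon A\to Y$ to a finite diagram, such that*
$$q\le 2\operatorname{conn}Y(i)\quad\text{whenever $(X,A)$ has a $q$-cell at $i$.}\tag{S}$$
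*It decides whether $[X,Y]^A$ is empty and, if it is not, computes the isomorphism type of this abelian group. For each fixed bound $n$ on the dimensions of the cells, it runs in time polynomial in the size of the input.*

*Emptiness is still decided, in polynomial time for fixed $n$, if* (S) *is weakened to $q\le 2\operatorname{conn}Y(i)+1$.*

The group law is the usual stable one, recalled in Section 2.

### Previous work

This is the main theorem of Filakovský and Vokřínek [FV, Theorem 1.1], in the stronger form of their Remarks 1.2 and 1.3. In particular, (S) holds when $\operatorname{conn}Y\ge1$ and $\dim X\le2\operatorname{conn}Y$.

Earlier, Brown [Br] treated simply connected targets with finite homotopy groups. The stable range was treated for spaces in [C1], in polynomial time in [C2], and for free group actions in [CKV]. Vokřínek [V] simplified the last of these algorithms using heaps, that is, groups without a chosen identity.

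All these proofs compute Postnikov towers. The polynomial bounds rest on effective homology, and ultimately on polynomial-time homology for Eilenberg–MacLane spaces [KMS, C2]. For diagrams, [FV] also needs a cofibrant replacement at every stage, a special category of towers, and algorithmic obstruction theory and exact sequences for such towers. I know of no other proof for diagrams.

### What is new

The contribution is the proof, which uses none of this machinery and no result from the papers above. It consists of one explicit functor (Section 3) and one elementary subroutine (Section 4), called three times (Section 5). Since the target is replaced by applying a functor of unpointed sets, diagrams need no special treatment.

There are two small by-products. The category $\mathcal I$ may be part of the input, whereas the running-time analysis in [FV] fixes it. We also get the last sentence of the Theorem, which was known for free actions [CKV].

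Two ideas are borrowed. Approximating homotopy types by nilpotent simplicial groups is due to Curtis [Cu]. The subroutine is a version for cosets of the equalizer algorithm of Myasnikov, Nikolaev and Ushakov [MNU, §5], and we prove it in full. The degree of our polynomial bound grows quickly with $n$, and we make no claim of practical efficiency.

### Classical results used

Write $\gamma_1G=G$ and $\gamma_{r+1}G=[\gamma_rG,G]$. A map is *$m$-connected* if its homotopy fibres are $(m-1)$-connected. Besides basic simplicial homotopy theory [GJ], we use four results.

* **Freudenthal, Milnor** [Mi; GJ, V.6]. Let $K$ be a $c$-connected simplicial set, $c\ge0$, with a base vertex $b$. Let $F[K]$ be, in each degree, the free group on the simplices of $K$ modulo $b=1$. The inclusion $K\to F[K]$ models $K\to\Omega\Sigma K$, and it is $(2c+1)$-connected.
* **Magnus** [MKS, Ch. 5]. Map the free group $F(S)$ to the units of the free ring $\mathbb Z\langle t_s:s\in S\rangle$ modulo monomials of degree $>k$, by $s\mapsto1+t_s$. The kernel is $\gamma_{k+1}F(S)$.
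* **Curtis** [Cu]. If a simplicial group $F$ is degreewise free of finite rank and $c$-connected, $c\ge0$, then $\gamma_rF$ is $(c+\lceil\log_2r\rceil)$-connected.
* **Kannan, Bachem** [KB]. Smith normal forms, with their transformation matrices, are computable in polynomial time. Hence in polynomial time one can decide whether a linear system has an integer solution, find one, and find a basis of the lattice of homogeneous solutions.

Only the last of these concerns algorithms. Curtis's theorem is the least familiar, so the appendix gives a short proof of it. A reader who accepts it can stop after Section 5.

## 2. Preliminaries

**Lemma 1.** *Let $g\colon Z\to Z'$ be a map of diagrams under $A$. If $g(i)$ is $q$-connected whenever $(X,A)$ has a $q$-cell at $i$, then $g_*\colon[X,Z]^A\to[X,Z']^A$ is surjective. If $g(i)$ is $(q+1)$-connected for all these cells, then $g_*$ is bijective.*

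*Proof.* Up to objectwise weak equivalence, $g$ is an objectwise fibration of Kan complexes. Lifting a map over a $q$-cell at $i$ is a lifting problem for $\partial\Delta^q\to\Delta^q$ against $g(i)$. It is solvable when $g(i)$ is $q$-connected, which proves surjectivity. For injectivity, lift a homotopy in the same way over the pair $(X\times\Delta^1,\ X\times\partial\Delta^1\cup A\times\Delta^1)$. A $q$-cell of $(X,A)$ at $i$ contributes to this pair cells at $i$ of dimension at most $q+1$. ∎

Call a diagram $Z$ under $A$ *stable* if it satisfies (S) in place of $Y$. We recall the group law on $[X,Z]^A$ for stable $Z$.

Let $\Sigma$ be the unreduced suspension, with $\Sigma\emptyset$ consisting of the two poles, and put $Q=\operatorname{Sing}|\Sigma Z|$. A pole-preserving map $\Sigma X\to Q$ is a map from $X$ to the diagram of pole-to-pole paths in $Q$. So Freudenthal's theorem and Lemma 1 give
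$$[X,Z]^A\cong[\Sigma X,\Sigma Z]^{\Sigma A}.$$
The given map $\Sigma A\to Q$ is an edge of $\operatorname{Map}(A,Q)$. Pull back the fibration $\operatorname{Map}(X,Q)\to\operatorname{Map}(A,Q)$ along this edge, obtaining $E\to\Delta^1$. The set above consists of the homotopy classes of sections of $E$ whose endpoints are the two constant maps to the poles. Since $\Delta^1$ is contractible, these are just the homotopy classes of paths in $|E|$ between those two points.

After a class $o$ is chosen, concatenation $x+y=x\,o^{-1}y$ makes this set a group, whose isomorphism type does not depend on $o$. This is the group law of [FV]. We need only its evident **naturality**: a map $g\colon Z\to Z'$ of stable diagrams under $A$ induces a homomorphism, if $g_*o$ is chosen as zero in the target. Commutativity is proved below.

## 3. A nilpotent model of the target

Fix $k\ge1$. A *$k$-step ring* is a graded associative ring without unit, $J=J_1\oplus\dots\oplus J_k$, in which each $J_d$ is free abelian of finite rank. The expressions $1+x$, $x\in J$, form a multiplicative group $1+J$, with
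$$(1+x)^v=\sum_{j=0}^k\binom vj x^j\qquad(v\in\mathbb Z).\tag{1}$$
The subgroups $1+J_{\ge d}$ form a central series, so $1+J$ is nilpotent of class at most $k$. The construction $J\mapsto1+J$ is functorial and preserves finite products.

For a finite set $S$, let $J(S)$ be the $k$-step ring of integer polynomials without constant term in noncommuting variables $t_s$, $s\in S$, modulo monomials of degree $>k$. Its rank is $|S|+\dots+|S|^k$. Put $\eta(s)=1+t_s$, and define
$$T(S)=\bigl\{\eta(s_0)\,\eta(s_1)^{-1}\eta(s_2)\cdots\eta(s_{2m-1})^{-1}\eta(s_{2m})\ :\ m\ge0,\ s_j\in S\bigr\}\subseteq1+J(S).$$

Maps of sets act by renaming variables. Thus $T$ is a functor and $\eta\colon S\to T(S)$ is natural. The set $T(S)$ is closed under the natural operation $\mu(x,y,z)=xy^{-1}z$. For any $b\in S$ it is a coset:
$$T(S)=G_b\,\eta(b),\qquad G_b=\langle\, \eta(s)\eta(b)^{-1}:s\in S\,\rangle.\tag{2}$$
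Indeed, $G_b$ consists exactly of the products of elements $\eta(s)\eta(s')^{-1}$.

We apply $T$ degreewise to simplicial sets and objectwise to diagrams.

**Lemma 2.** *For a finite simplicial set $K$, the simplicial set $TK$ is Kan. If $K$ is $c$-connected, with $c\ge0$ and $2^c\le k$, then $\eta\colon K\to TK$ is $(2c+1)$-connected.*

*Proof.* If $K$ is empty, so is $TK$. Otherwise choose a vertex $b$, and write $b$ also for its degeneracies. In degree $q$, the homomorphism
$$F[K]_q\to F(K_q),\qquad s\mapsto sb^{-1},$$
has a left inverse, given by setting $b=1$. It therefore stays injective after both groups are divided by $\gamma_{k+1}$. By Magnus's theorem it identifies $F[K]_q/\gamma_{k+1}$ with $G_b$. By (2), the map $x\mapsto x\,\eta(b)^{-1}$ is then an isomorphism of simplicial sets
$$TK\cong F[K]/\gamma_{k+1}F[K].$$
The right side is a simplicial group, hence Kan.

Under this isomorphism, $\eta$ becomes the composite $K\to F[K]\to F[K]/\gamma_{k+1}F[K]$. The first map is $(2c+1)$-connected, so $F[K]$ is $c$-connected. The second is a fibration whose fibre $\gamma_{k+1}F[K]$ is $2c$-connected, by Curtis's theorem. So it is $(2c+1)$-connected too. ∎

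From now on take $k=2^{\lceil n/2\rceil}$, and regard $TY$ as a diagram under $A$ through $\eta f$.

**Proposition 3.** *Under* (S), *the map $\eta_*\colon[X,Y]^A\to[X,TY]^A$ is a bijection that respects the group laws. For any $u\colon X\to TY$ under $A$, the group law on $[X,TY]^A$ with zero $[u]$ is commutative and is given by*
$$[x]+[y]=[x\,u^{-1}y].\tag{3}$$
*Under the weaker hypothesis of the Theorem, $\eta_*$ is surjective.*

*Proof.* Consider a $q$-cell at $i$. Under the weaker hypothesis, Lemma 2 with $c=\lfloor q/2\rfloor$ shows that $Y(i)\to TY(i)$ is $q$-connected. Under (S) we may take $c=\lceil q/2\rceil$. The map is then $(q+1)$-connected and $TY(i)$ is $c$-connected, so $TY$ is stable. Lemma 1 and naturality give the claims about $\eta_*$.

The rest is the Eckmann–Hilton argument. Put $H=[X,TY]^A$ and $o=[u]$. The diagram $(TY)^3$ is stable, and naturality for the projections identifies $[X,(TY)^3]^A$ with the product group $H^3$. Since $\mu(a,a,a)=a$, the map $\mu\colon(TY)^3\to TY$ is a map under $A$, and it induces a homomorphism $\mu_*\colon H^3\to H$. For $\xi,\zeta\in H$ we have $\mu_*(\xi,o,o)=\xi$ and $\mu_*(o,o,\zeta)=\zeta$. The elements $(\xi,o,o)$ and $(o,o,\zeta)$ commute, and their sum is $(\xi,o,\zeta)$. Hence $\xi+\zeta=\mu_*(\xi,o,\zeta)=\zeta+\xi$. ∎

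## 4. Solving equations in a coset

We encode a $k$-step ring by its multiplication table in a homogeneous basis, elements by their coordinates, and homomorphisms by matrices. Integers are written in binary. A coset $\langle g_1,\dots,g_r\rangle u\subseteq1+J$ is encoded by the list $g_1,\dots,g_r,u$. For $v\in\mathbb Z^r$ write $g^v=g_1^{v_1}\cdots g_r^{v_r}$.

**Lemma 4.** *Let $\alpha,\beta\colon J\to J'$ be homomorphisms of $k$-step rings, and let $C\subseteq1+J$ be a coset. The set $\{x\in C:\alpha x=\beta x\}$ is empty or a coset. One can decide which, and compute the coset, in time that is polynomial for fixed $k$.*

*Proof.* Let $U_d$ be the subgroup of those $x\in1+J$ with $\alpha x\equiv\beta x$ modulo $J'_{\ge d}$. We have $C\cap U_1=C$, and we want $C\cap U_{k+1}$. It suffices to pass from $C\cap U_d$ to $C\cap U_{d+1}$.

For $x\in U_d$, let $\delta(x)\in J'_d$ be the degree $d$ part of $\alpha x-\beta x$. The identity
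$$\alpha(xy)-\beta(xy)=(\alpha x-\beta x)\,\alpha y+\beta x\,(\alpha y-\beta y)$$
shows that $\delta\colon U_d\to J'_d$ is a homomorphism to the additive group. Its kernel is $U_{d+1}$.

Suppose $C\cap U_d=Gu$, with $G=\langle g_1,\dots,g_r\rangle$. Then $u$ and $G$ lie in $U_d$. Every element of $Gu$ has the form $h\,g^vu$ with $h\in[G,G]$. It lies in $U_{d+1}$ exactly when
$$v_1\delta(g_1)+\dots+v_r\delta(g_r)=-\delta(u).$$
If this system has no integer solution, the answer is the empty set. Otherwise find a solution $v$ and a basis $w_1,\dots,w_s$ of the homogeneous solutions. Then
$$C\cap U_{d+1}=\bigl\langle g^{w_1},\dots,g^{w_s},\,[G,G]\bigr\rangle\; g^vu .$$
The quotient $\gamma_aG/\gamma_{a+1}G$ is generated by the left-normed commutators $[g_{j_1},\dots,g_{j_a}]$, and $\gamma_{k+1}G=1$. So these commutators, for $2\le a\le k$, generate $[G,G]$. This completes the step.

Now fix $k$. There are at most $kr^k$ commutators, each a word of bounded length. Powers are computed by (1). A product $\prod_{j=1}^r(1+x_j)$ is a sum of at most $(r+1)^k$ products, each of at most $k$ of the $x_j$. Hence one step takes time polynomial in the bit length of its input. There are only $k$ steps, so the total time is polynomial. ∎

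## 5. Proof of the Theorem

By Proposition 3 we may replace $Y$ by $TY$. This also applies under the weaker hypothesis, since the domain of a surjection is empty exactly when its target is. Each $TY(i)$ is Kan, so $H=[X,TY]^A$ consists of actual maps modulo actual simplicial homotopies.

We use only simplices of dimension at most $n+1$, degenerate ones included. For fixed $n$, these and the operators between them can be listed in polynomial time.

**Step 1: all maps.** We have $X=A\cup\operatorname{sk}_{n+1}X$. A map $X\to TY$ under $A$ is therefore the same as a family $x=(x_\sigma)$, indexed by the simplices $\sigma\in X(i)_q$ for all $i$ and all $q\le n+1$, such that:

1. $x_\sigma\in T(Y(i)_q)$, and $x_\sigma$ has the prescribed value $\eta f(\sigma)$ if $\sigma$ lies in $A$;
2. $x_{\theta\sigma}=\theta x_\sigma$ for every face operator, degeneracy operator or morphism $\theta$ of $\mathcal I$ that applies to $\sigma$ within this range of dimensions.

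Put $J=\prod_\sigma J(Y(i)_q)$. By (2), condition 1 defines an explicit product of cosets in $1+J$, or the empty set. Condition 2 reads $\alpha x=\beta x$, where
$$\alpha x=(x_{\theta\sigma})_{(\sigma,\theta)},\qquad\beta x=(\theta x_\sigma)_{(\sigma,\theta)}.$$
Both maps come from homomorphisms of $J$ into a product of $k$-step rings indexed by the pairs $(\sigma,\theta)$. For fixed $n$, all these data can be written down in polynomial time.

Apply Lemma 4. If there is no solution, report that $[X,Y]^A$ is empty. Otherwise we obtain the set of all maps under $A$ as a coset
$$Gu,\qquad G=\langle g_1,\dots,g_r\rangle .$$
This proves both assertions about emptiness. From here on assume (S). By (3),
$$\psi\colon G\to H,\qquad\psi(g)=[gu],$$
is a surjective homomorphism, where $[u]$ is the zero of $H$.

**Step 2: the maps homotopic to $u$.** Repeat the computation of Step 1 for the pair
$$(X\times\Delta^1,\ X\times\{0\}\cup A\times\Delta^1),$$
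with prescribed values $u\circ\mathrm{pr}_X$ on the subdiagram. The same description applies, because the nondegenerate simplices outside the subdiagram have dimension at most $n+1$. We obtain the coset $G'u'$ of all homotopies relative to $A$ that start at $u$.

Restriction to $X\times\{1\}$ is a coordinate projection $\rho$, hence a group homomorphism. So the homotopy class of $u$ is the coset $\rho(G')\rho(u')$. It contains $u$, so it equals $\rho(G')u$. Thus $\ker\psi=\rho(G')$. Projecting the generators of $G'$ gives generators $b_1,\dots,b_s$ of $\ker\psi$.

**Step 3: a presentation.** Since $H$ is abelian, there is a surjection $\lambda\colon\mathbb Z^r\to H$ with $\lambda(e_j)=\psi(g_j)$. Let
$$W=\bigl\langle(g_1,e_1),\dots,(g_r,e_r),\,(b_1,0),\dots,(b_s,0)\bigr\rangle\le(1+J)\times\mathbb Z^r.$$
Every $(w,v)\in W$ satisfies $\psi(w)=\lambda(v)$, because the generators do. Conversely, if $\lambda(v)=0$, then $g^v\in\ker\psi$, so $(1,v)=(g^v,v)(g^v,0)^{-1}\in W$. Hence
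$$\ker\lambda=\{v:(1,v)\in W\}.$$

Regard $\mathbb Z^r$ as a $k$-step ring concentrated in degree 1, with zero multiplication. Then $W\le1+(J\times\mathbb Z^r)$. Apply Lemma 4 to $W$, with $\alpha$ the projection to $J$ and $\beta=0$. It gives generators of $\ker\lambda$. The Smith normal form of the matrix they form gives the isomorphism type of
$$\mathbb Z^r/\ker\lambda\cong H\cong[X,Y]^A.$$

The algorithm makes three calls to Lemma 4 and computes one Smith normal form. It terminates for every $n$. Since $k$ depends only on $n$, it runs in polynomial time when $n$ is fixed. ∎

## Appendix. A proof of Curtis's theorem

Part A follows Ivanov, Romanovskii and Semenov [IRS], with a weaker estimate for exterior powers that avoids décalage. Part B is a case of the Artin–Rees property of nilpotent group rings, which goes back to Nouazé and Gabriel. See [BD] for its use in homological questions.

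Let $F$ be degreewise free of finite rank and $c$-connected, $c\ge0$.

We use the Hurewicz theorem in the following form. Let $R$ be a degreewise free simplicial group. Free groups have no homology above degree 1, so the spectral sequence of the degreewise nerve gives $H_{q+1}(BR)\cong\pi_q(R_{\mathrm{ab}})$. Consequently, if $R$ is $(m-1)$-connected with $m\ge1$, then so is $R_{\mathrm{ab}}$, and
$$\pi_mR\cong\pi_m(R_{\mathrm{ab}}),\quad\text{naturally in such }R.\tag{4}$$

### A. The quotients $L^r=\gamma_rF/\gamma_{r+1}F$ are $(c+\lceil\log_2r\rceil)$-connected

For a simplicial abelian group $V$, let $\nu(V)$ be the least $q$ with $\pi_qV\ne0$, or $\infty$ if there is none. If $V,V'$ are degreewise free and connected, then
$$\nu(V\otimes V')\ge\nu(V)+\nu(V'),\qquad\nu(\Lambda^aV)\ge\nu(V)+1\quad(a\ge2).\tag{5}$$
The first inequality follows from the Eilenberg–Zilber and Künneth theorems. For the second, take an integer $m$ with $1\le m\le\nu(V)$. By the Dold–Kan correspondence, $V$ is homotopy equivalent to a degreewise free object that vanishes below degree $m$. Degreewise functors preserve simplicial homotopies, so we may assume that $V$ itself vanishes there. All $m$-simplices of $V^{\otimes a}$ are then cycles. Hence $\pi_m(V^{\otimes a})=0$ maps onto $\pi_m(\Lambda^aV)$, which proves (5).

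We show $\nu(L^r)\ge c+1+\log_2r$ by induction on $r$. For $r=1$ this is the Hurewicz theorem. By the Magnus–Witt theorem [MKS, Ch. 5], $L=\bigoplus_rL^r$ is degreewise the free Lie ring on $L^1$, and it is additively free. Its Lie algebra homology is $L^1$ in degree 1 and zero in higher degrees. For $r\ge2$, the weight $r$ part of its Chevalley–Eilenberg complex is therefore exact:
$$0\to(\Lambda^rL)_r\to\dots\to(\Lambda^2L)_r\to L^r\to0.$$

For $j\ge2$, the term $(\Lambda^jL)_r$ is the direct sum of the objects $\bigotimes_{s<r}\Lambda^{a_s}L^s$ with $\sum a_s=j$ and $\sum sa_s=r$. In each summand, some $s\ge r/j$ has $a_s\ge1$. Either $a_s\ge2$ or another factor is present. By (5) and induction, the summand has $\nu\ge c+2+\log_2(r/j)$. The exact sequence now gives
$$\nu(L^r)\ge\min_{2\le j\le r}\bigl(c+2+\log_2(r/j)+(j-2)\bigr)\ge c+1+\log_2r,$$
since $j-1\ge\log_2j$.

### B. An algebraic lemma

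*Let $N$ be a finitely generated nilpotent group, $I\subset\mathbb ZN$ the augmentation ideal, and $V$ a finitely generated $\mathbb ZN$-module. For some $j$, the submodule $I^jV$ contains no nonzero $N$-fixed element.*

*Proof.* The ring $\mathbb ZN$ is Noetherian [Ha]. Choose a submodule $D\subseteq V$ maximal among those with no nonzero fixed element. Then every nonzero submodule of $P=V/D$ has a nonzero fixed element. It suffices to show that any finitely generated module $P$ with this property is killed by a power of $I$.

Induct on the length of a central series of $N$ with cyclic factors, the case $N=1$ being trivial. Let $z$ generate the last nontrivial term. It is central, so $\phi=z-1$ is a module endomorphism of $P$. The kernels of its powers stabilize, so $\ker\phi^s\cap\operatorname{im}\phi^s=0$ for some $s\ge1$. All fixed elements lie in $\ker\phi^s$, so $\operatorname{im}\phi^s=0$. By induction, some $I^t$ kills the $N/\langle z\rangle$-module $\ker\phi$. Each $\ker\phi^{a+1}/\ker\phi^a$ embeds in $\ker\phi$ through $\phi^a$. Hence $I^{st}P=0$. ∎

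### C. Conclusion

We show by induction on $m$ that $\pi_m\gamma_rF=0$ for all $r$ with $m\le c+\lceil\log_2r\rceil$.

Let $m=0$. A vertex of $\gamma_rF$ is a product of $r$-fold commutators of vertices of $F$, and of their inverses. Join each of these vertices to $1$ by an edge of $F$. The same word in the edges joins the given vertex to $1$ in $\gamma_rF$.

Let $m\ge1$. By Part A, the map $\pi_m\gamma_{r+j}F\to\pi_m\gamma_rF$ is onto for every $j\ge0$. It remains to show that it is zero for some $j$.

Put $M=(\gamma_rF)_{\mathrm{ab}}$. Conjugation makes $M$ a simplicial module over $N=F/\gamma_rF$. The $N_m$-module $M_m$ is finitely generated, since $\gamma_rF_m$ is the normal closure of finitely many commutators. The image of $\gamma_{r+j}F_m$ in $M_m$ is $I^jM_m$, where $I$ is the augmentation ideal of $\mathbb ZN_m$.

Write $\pi_mM=Z/Z_0$, where $Z\subseteq M_m$ is the submodule of simplices with all faces zero, and $Z_0$ consists of the nullhomotopic ones. Since $N$ is a connected Kan complex, any $g\in N_m$, viewed as a map $\Delta^m\to N$, is homotopic to the constant map $1$. Letting this homotopy act on $z\in Z$ gives a homotopy from $gz$ to $z$ relative to $\partial\Delta^m$. Thus $IZ\subseteq Z_0$. So $Z_0$ is a submodule, and $Z/Z_0$ consists of fixed elements.

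By Part B, applied to $M_m/Z_0$, there is a $j$ with $Z\cap I^jM_m\subseteq Z_0$. For this $j$, the map $\pi_m\bigl((\gamma_{r+j}F)_{\mathrm{ab}}\bigr)\to\pi_mM$ is zero. Both $\gamma_{r+j}F$ and $\gamma_rF$ are degreewise free, and they are $(m-1)$-connected by induction. By (4), the map $\pi_m\gamma_{r+j}F\to\pi_m\gamma_rF$ is zero. ∎
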